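\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\title[Line bundles on generalized Grassmannians]{Intertwining operators and reducibility for line bundles on generalized Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

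\begin{abstract}
Let $G$ be a split real simple group, and let $I(\chi)$ be the representation induced from the character $\chi=|\cdot|^{s}\sgn^{\epsilon}$ of a maximal parabolic subgroup. We find all $s\neq0$ at which $I(\chi)$ is reducible, and the exact poles of the Knapp-Stein operator on $I(\chi)$ for $\re s\geq0$. Both answers are the same for all types, and are read off from a principal $SL_2$ of the dual Levi subgroup.
\end{abstract}
\keywords{Degenerate principal series, maximal parabolic, Knapp-Stein operator, reducibility, Eisenstein series. \\
\indent 2020 MS Classification: 22E46, 11F70}
\maketitle

\section{Introduction}

Let $\mathbf{G}$ be a split, simply connected, simple algebraic group over $\Q$, and let $G=\mathbf{G}(\R)$. Let $P=MN$ be a maximal parabolic subgroup and $\varpi:P\rightarrow\R^{\times}$ the corresponding fundamental weight. Every character of $P$ has the form $\chi\circ\varpi$, where
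\[
\chi=\nu^{s}\sgn^{\epsilon},\qquad\nu(t)=|t|,\quad s\in\C,\quad\epsilon\in\{0,1\}.
\]
We write $I(\chi)$ for the representation of $G$ by right translations on
\[
\left\{  f\in C^{\infty}(G)\mid f(pg)=\chi(\varpi(p))\Delta_{P}^{1/2}(p)f(g)\text{ for all }p\in P\right\}  ,
\]
that is, on the sections of a line bundle over the generalized Grassmannian $P\backslash G$. We write $\bar{I}(\chi)$ for the representation induced from the same character of $M$ via the opposite parabolic $\bar{P}=M\bar{N}$. The Knapp-Stein operator
\[
A(\chi):I(\chi)\rightarrow\bar{I}(\chi),\qquad A(\chi)f(g)=\int_{\bar{N}}f(\bar{n}g)\,d\bar{n},
\]
converges for large $\re s$ and continues meromorphically.

For ordinary Grassmannians $A(\chi)$ is the cosine transform, and Gourevitch and Sahi \cite{GS} found all intertwining operators between the line bundles. Their main tool, the theory of derivatives, is available only for $GL_n$. For other groups there are two more basic questions: where are the poles of $A(\chi)$, and when is $I(\chi)$ irreducible? Our main results answer these questions uniformly, the first for $\re s\geq0$ and the second for $s\neq0$.

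Over $\R$, reducibility has been studied one family at a time, mostly by computing with $K$-types. See for instance \cite{HL} for $GL_n$, \cite{HT} for quadrics, \cite{KR} for the Siegel parabolic, \cite{Sa} for abelian nilradicals, and the recent paper \cite{FHWZ} for the Heisenberg parabolic of $G_2$. We know of no earlier criterion that covers all isotropic Grassmannians, or all maximal parabolics of $F_4$, $E_6$, $E_7$, $E_8$. Over a $p$-adic field such a criterion follows, for $\re s\neq0$, from Aubert duality and the standard module theorem \cite{CS,HM}. Real groups have no Aubert duality.

To state the results we need some notation. Let $\rho_M$ be half the sum of the positive roots of $M$. To each root $\alpha$ in $N$ attach the pair $(\langle\varpi,\alpha^{\vee}\rangle,\langle\rho_{M},\alpha^{\vee}\rangle)$.

\begin{definition}
The multiset of these pairs is, in a unique way, a union of sets $\{(j,-r),(j,-r+1),\ldots,(j,r)\}$ with $j\geq1$ and $r\in\frac12\Z_{\geq0}$. We call the resulting pairs $(j,r)$, counted with multiplicity, the \emph{strings} of $P$.
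\end{definition}

Equivalently, grade the nilradical in the dual Lie algebra as $\fn^{\vee}=\bigoplus_j\fn_{j}^{\vee}$. The strings $(j,r)$ are the summands of dimension $2r+1$ of $\fn_{j}^{\vee}$ under a principal $\mathfrak{sl}_{2}$ of $\mathfrak{m}^{\vee}$. We always have $j\leq6$. Let $L(\nu^{s}\sgn^{\epsilon})=\pi^{-(s+\epsilon)/2}\Gamma(\frac{s+\epsilon}{2})$, and put
\[
a(\chi)=\prod_{(j,r)}L(\chi^{j}\nu^{-r}),\qquad b(\chi)=\prod_{(j,r)}L(\chi^{j}\nu^{r+1}).
\]

\begin{theorem}
\label{thm:poles}The operator $A(\chi)/a(\chi)$ is holomorphic and non-zero at every $s$ with $\re s\geq0$, and at every integer $s$.
\end{theorem}

\begin{proposition}
\label{prop:End}If $s$ is not in the real interval $(-1,1)$ then $\End_{G}I(\chi)=\C$.
\end{proposition}

The main theorem is the following.

\begin{theorem}
\label{thm:main}Let $s\neq0$. Then $I(\chi)$ is reducible iff $b(\chi)b(\chi^{-1})=\infty$, that is, iff $s$ is real and for some string $(j,r)$ the number $j|s|-r$ is a positive integer that is not congruent to $j\epsilon$ modulo $2$.
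\end{theorem}

For example, for isotropic $k$-planes in the symplectic space $\R^{2n}$ the strings are
\[
(1,r)\text{ with }r=\left\vert n-k-\tfrac{k-1}{2}\right\vert ,\ldots,n-k+\tfrac{k-1}{2},\qquad(2,r)\text{ with }r=k-2,k-4,\ldots\geq0.
\]
For $E_8$ and $M$ of type $E_6\times A_1$ they are $(1,r)$ with $2r=1,7,9,15,17$, then $(2,r)$ with $r=0,4,8$, and $(3,\frac12)$. So in this case $I(\chi)$, $s\neq0$, is reducible iff $s\in\frac12+\Z$, or $s$ is real and $3|s|\in\frac32+\epsilon+2\Z_{\geq0}$.

We do not decide reducibility at $s=0$, where the criterion already fails for $SL_2$. Nor do we determine all poles at negative non-integral $s$.

The factors $a$ and $b$ appear in the theory of Braverman and Kazhdan \cite{BK}; see \cite{GHL}, and see \cite{Hsu} for the classical groups and $G_2$. Gyoja \cite{Gy} proposed a criterion of the same shape, without parities, for generalized Verma modules. Our proof of Theorem \ref{thm:poles} is global. It adapts the observation that a ramified twist removes the poles of cuspidal Eisenstein series \cite{KS}, and it orders exponents as in Franke's filtration \cite{Fr}. The estimate for the Casimir operator in \S\ref{sec:tensor} is the one used by Vogan in the weakly fair range \cite{V88}.

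In \S\ref{sec:prel} we recall the normalized intertwining operators. In \S\ref{sec:Eis} we use Eisenstein series to control their poles for $s>0$. In \S\ref{sec:tensor} we tensor with a finite dimensional representation to reach negative $s$, and prove Theorem \ref{thm:poles} and Proposition \ref{prop:End}. In \S\ref{sec:int} we prove Theorem \ref{thm:main} for integral infinitesimal character, and in \S\ref{sec:Pf} we reduce the general case to that one.

\section{Preliminaries}
\label{sec:prel}

Fix a split torus and a Borel subgroup $T\subset B\subset P$. Let $W$ be the Weyl group and $(\cdot,\cdot)$ a $W$-invariant inner product on weights, extended bilinearly. Let $W^{M}$ be the set of $w\in W$ that keep the positive roots of $M$ positive. Let $\theta$ be a Cartan involution that inverts $T$, and let $K=G^{\theta}$. By the Casselman-Wallach theorem \cite[Ch.~11]{Wal} we may pass freely between smooth and $K$-finite vectors.

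Restriction to $K$ realizes all $I(\chi)$ and $\bar{I}(\chi)$ with given $\epsilon$ on one space. Holomorphy of an operator is tested on $K$-finite vectors. For a meromorphic function or operator $X$ we write $\ord X(\chi)$ for the order of its \emph{pole} in $s$ at $\chi$.

\subsection{Normalized intertwining operators}

We have $I(\chi)\subset\Ind_{B}^{G}\mu$, where $\mu=(\chi\circ\varpi)\nu^{-\rho_{M}}$. Put $\mu_{\alpha}=\mu\circ\alpha^{\vee}$. For $w\in W^{M}$ let $A_{w}$ be the standard intertwining operator on $\Ind_{B}^{G}\mu$, restricted to $I(\chi)$, and put
\[
R_{w}(\chi)=\prod_{\alpha>0,\,w\alpha<0}\frac{L(\mu_{\alpha}\nu)}{L(\mu_{\alpha})}\,A_{w}.
\]
Only roots in $N$ occur here, so $R_{w}$ is meromorphic in $s$. For the longest $w\in W^{M}$ all roots in $N$ occur, and the product telescopes along each string. Up to a left translation, $R_w$ is then
\[
R(\chi)=\frac{b(\chi)}{a(\chi)}A(\chi).
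\]

\begin{lemma}
\label{lem:R}
\begin{enumerate}[(i)]
\item The poles of $R_{w}$ are real and have finite order.
\item $R(\chi^{-1})R(\chi)$ is a non-zero constant.
\item $R$ is holomorphic on the line $\re s=0$.
\item There is a $K$-type of $I(\chi)$ on which $R$ is holomorphic and invertible for all $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $R_{w}$ is a product of normalized operators for $SL_{2}(\R)$ \cite{KnSt}. If $\mu_{\alpha}=\nu^{z}\sgn^{n}$, the factor for $\alpha$ acts on the $SO(2)$-type $n$ by a constant of modulus one times
\[
\prod_{0<k<|n|,\ k\not\equiv n\,(2)}\frac{k-z}{k+z}.
\]
This proves (i). It also shows that $R(\chi)$ is inverted, up to a constant, by the normalized operator $\bar{I}(\chi)\rightarrow I(\chi)$. The map $f\mapsto f\circ\theta$ identifies the latter with $R(\chi^{-1})$, which proves (ii). For $\re s=0$ it is also the adjoint of $R(\chi)$. So $R$ is bounded on this line, which proves (iii).

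By \cite[Theorem 4.3.16]{V81}, $\Ind_{B}^{G}\mu$ contains a fine $K$-type $\tau$. This means that only the types $n=0,\pm1$ of each root subgroup $SO(2)$ occur in $\tau$. All the factors above are then constant and invertible on $\tau$. For a simple root $\beta$ of $M$ we have $\mu_{\beta}(-1)=1$. Hence a functional on $\tau$ that transforms by $\mu$ under $T\cap K$ kills the types $\pm1$ of the corresponding $SO(2)$, and is invariant under it. Therefore $\tau$ lies in $I(\chi)$, which proves (iv).
\end{proof}

\subsection{Poles of $a$ and $b$}

For a string $(j,r)$ put $k=js-r$. If $k\in\Z$, we call the string \emph{even} at $\chi$ if $k\equiv j\epsilon \pmod 2$, and \emph{odd} otherwise. Let $\delta=\nu\sgn$ be the identity character of $\R^{\times}$. Replacing $\chi$ by $\chi\delta$ increases $k$ by $j$ and preserves evenness and oddness. The function $L$ has no zeros, and
\begin{equation}
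\begin{aligned}
\ord a(\chi)&=\#\{\text{even strings with }k\leq0\},\\
o(\chi):=\ord b(\chi^{-1})&=\#\{\text{odd strings with }k\geq1\}.
\end{aligned}
\label{=ab}
\end{equation}
In particular $b(\chi)$ is finite for $\re s\geq0$. Since $I(\chi)$ and $I(\chi^{-1})$ are contragredient, Theorem \ref{thm:main} amounts to the following: for $\re s\geq0$, $s\neq0$, the representation $I(\chi)$ is reducible iff $o(\chi)>0$.

\subsection{Duality}

\begin{lemma}
\label{lem:dual}Suppose $s$ is real, $I(\chi)\approx\bar{I}(\chi)$ and $\End_{G}I(\chi)=\C$. Then $I(\chi)$ is irreducible.
\end{lemma}

\begin{proof}
For a representation $\pi$ let $\pi^{c}$ be its Hermitian dual twisted by $\theta$. Then $I(\chi)^{c}=\bar{I}(\chi)$. If $\pi$ is irreducible with real infinitesimal character then $\pi^{c}\approx\pi$ \cite[Proposition 10.7]{ALTV}. So an irreducible submodule $\pi\subset I(\chi)$ is also a quotient of $\bar{I}(\chi)\approx I(\chi)$. The composite $I(\chi)\rightarrow\pi\rightarrow I(\chi)$ is a non-zero scalar, whence $\pi=I(\chi)$.
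\end{proof}

\section{Eisenstein series}
\label{sec:Eis}

In this section we prove the following.

\begin{proposition}
\label{prop:hol}For every $w\in W^{M}$ the operator $R_{w}(\chi)$ is holomorphic for $\re s>0$.
\end{proposition}

Choose a Dirichlet character $\omega$ modulo $17$ with $\omega(-1)=(-1)^{\epsilon}$, of order $8$ if $\epsilon=0$ and $16$ if $\epsilon=1$. We regard it as a character of $\A^{\times}/\Q^{\times}$, so that $\omega_{\infty}=\sgn^{\epsilon}$.

\begin{lemma}
\label{lem:omega}
\begin{enumerate}[(i)]
\item For $1\leq j\leq6$ the character $\omega^{j}$ is ramified at $17$, and its completed $L$-function $\Lambda(z,\omega^{j})$ is entire and has no real zeros.
\item If $w,w'\in W$ and the characters $\omega_{17}\circ w\varpi$, $\omega_{17}\circ w'\varpi$ agree on $T(\Z_{17})$, then $w\varpi=w'\varpi$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), non-vanishing outside $0<z<1$ follows from the Euler product, Dirichlet's theorem and the functional equation. For $0<z<1$ it is contained in \cite{Pl}, where the Riemann hypothesis at low height, and non-vanishing at $\frac12$, are verified for all primitive characters of modulus at most $400000$.

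In (ii) we may assume $w'=1$. For a simple root $\beta$ the integer $\langle w\varpi-\varpi,\beta^{\vee}\rangle$ is divisible by $8$ and has absolute value at most $7$, so it is zero.
\end{proof}

The proof of Theorem \ref{thm:main} will use (i) only at integers $z$, and so does not depend on the computation in \cite{Pl}.

\begin{proof}[Proof of Proposition \ref{prop:hol}]
Suppose that for some $K$-finite $f_{\infty}$ one of the $R_{w}(\chi)f_{\infty}$ has a pole at $s_{0}$ with $\re s_0>0$. By Lemma \ref{lem:R}, $s_{0}$ is real. Let $n\geq1$ be the largest order of these poles as $w$ varies.

\emph{Step 1: an automorphic form.} Extend $f_{\infty}$ to a non-zero standard section $f_s$ of $\Ind_{P(\A)}^{\mathbf{G}(\A)}(\omega\nu^{s}\circ\varpi)$ that is a pure tensor, spherical away from $17$ and $\infty$. Let
\[
E(s,g)=\sum_{\gamma\in P(\Q)\backslash\mathbf{G}(\Q)}f_{s}(\gamma g).
\]
This series continues meromorphically, and its leading Laurent coefficients are automorphic forms \cite{MW,BL}. They are concentrated on $B$: their cuspidal components along all other standard parabolics vanish. Such a form is determined by its constant term along $B$ \cite[I.3.7]{MW}.

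By the Bruhat decomposition and the Gindikin-Karpelevich formula, the constant term of $E$ along $B$ is
\[
\sum_{w\in W^{M}}\ \prod_{\alpha>0,\,w\alpha<0}\frac{\Lambda(z_{\alpha},\omega^{j_{\alpha}})}{\Lambda(z_{\alpha}+1,\omega^{j_{\alpha}})}\ R_{w}(\chi)f_{\infty}\otimes A_{w,17}f_{17}\otimes f_{w}^{0}.
\]
Here $j_{\alpha}=\langle\varpi,\alpha^{\vee}\rangle$, $z_{\alpha}=\langle s\varpi-\rho_{M},\alpha^{\vee}\rangle$, and $f_{w}^{0}$ is the normalized spherical vector. The $\Lambda$-factors are finite and non-zero at $s_0$ by Lemma \ref{lem:omega}(i). The operator $A_{w,17}$ is a product of operators for $SL_{2}(\Q_{17})$ attached to ramified characters, so it is holomorphic and injective. By Lemma \ref{lem:omega}(ii) the terms transform by distinct characters of $T(\Z_{17})$, so they cannot cancel.

Thus $\phi=\lim_{s\rightarrow s_{0}}(s-s_{0})^{n}E(s,\cdot)$ is a non-zero automorphic form concentrated on $B$. Its constant term is $\sum_{w\in\mathcal{W}}\phi_{w}$, where $\emptyset\neq\mathcal{W}\subset W^{M}$ and $\phi_{w}$ is a non-zero vector in the principal series with character
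\[
(\omega\circ w\varpi)\,\nu^{w\lambda},\qquad\lambda=s_{0}\varpi-\rho_{M}.
\]
Since $R_{1}=1$ has no pole, $1\notin\mathcal{W}$.

\emph{Step 2: a square-integrable form.} For a real weight $x$ let $x_{+}$ be the nearest point of the closed dominant cone. Then
\[
x=x_{+}-\sum_{\beta\in J(x)}c_{\beta}\beta,\qquad c_{\beta}>0,
\]
where $J(x)$ is a set of simple roots orthogonal to $x_{+}$. Choose $w\in\mathcal{W}$ with $|(w\lambda)_{+}|$ maximal and, subject to this, with $J(w\lambda)$ of minimal size. Put $\eta=(w\lambda)_{+}$ and $J=J(w\lambda)$. Let $\mathcal{W}'$ be the set of $w'\in\mathcal{W}$ such that $w'\lambda-\eta$ lies in the span of $J$. For $w'\in\mathcal{W}'$ we have
\[
|\eta|^{2}=(w'\lambda,\eta)\leq((w'\lambda)_{+},\eta),\qquad|(w'\lambda)_{+}|\leq|\eta|.
\]
Hence $(w'\lambda)_{+}=\eta$. So $J(w'\lambda)\subset J$, and equality holds by minimality.

Let $P'=M'N'$ be the standard parabolic with simple roots $J$. Take the normalized constant term of $\phi$ along $P'$, translated on the right so that $\phi_w$ does not vanish on $M'(\A)$. Project it to the central character of $M'(\A)$ carried by $\phi_{w}$, and twist by $\nu^{-\eta}$. We get a non-zero automorphic form $\psi$ on $M'(\A)$, concentrated on $B\cap M'$, with unitary central character. Its exponents are among the $w'\lambda-\eta$, $w'\in\mathcal{W}'$. Each of these is a combination of the roots in $J$ with strictly negative coefficients. By Langlands' criterion \cite[I.4.11]{MW}, $\psi$ is square-integrable modulo the center.

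\emph{Step 3: the place $17$.} The representation of $M'(\Q_{17})$ generated by $\psi$ is admissible and unitary. Let $\sigma$ be an irreducible summand. The constant term embeds $\sigma$ in the principal series with character $(\omega_{17}\circ w'\varpi)\nu^{w'\lambda-\eta}$ for some $w'\in\mathcal{W}'$. As $\sigma$ is isomorphic to its Hermitian dual, this character is conjugate to $(\omega_{17}\circ w'\varpi)\nu^{-(w'\lambda-\eta)}$ by some $u$ in the Weyl group of $M'$. Using Lemma \ref{lem:omega}(ii) we get
\[
uw'\varpi=w'\varpi,\qquad u(w'\lambda-\eta)=-(w'\lambda-\eta).
\]
So $w'\lambda-\eta$ is orthogonal to $w'\varpi$, that is,
\[
(\eta,w'\varpi)=(\lambda,\varpi)=s_{0}|\varpi|^{2}.
\]
On the other hand, $\eta$ is dominant and $w'\rho_{M}$ is half a sum of positive roots, so
\[
|\eta|^{2}=(w'\lambda,\eta)\leq s_{0}(w'\varpi,\eta)=s_{0}^{2}|\varpi|^{2}.
\]
These two relations give $|\eta-s_{0}w'\varpi|^{2}\leq0$. Since $s_{0}>0$, the weight $w'\varpi$ is dominant. Hence $w'=1$, which contradicts $1\notin\mathcal{W}$.
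\end{proof}

Together with Lemma \ref{lem:R}(iii),(iv) and the finiteness of $b(\chi)$ this gives the following.

\begin{corollary}
\label{cor:right}For $\re s\geq0$ the operator $R(\chi)$ is holomorphic and non-zero, and $\ord A(\chi)=\ord a(\chi)$.
\end{corollary}

\section{Tensor products}
\label{sec:tensor}

Let $V$ be the irreducible representation of $G$ with highest weight $\varpi$, and $v$ a highest weight vector. Let $v^{\ast}\in V^{\ast}$ be the vector of weight $-\varpi$ with $v^{\ast}(v)=1$. Regarding elements of $I(\chi)\otimes V$ as $V$-valued functions, we have $G$-maps
\begin{align*}
\iota &  :I(\chi\delta)\rightarrow I(\chi)\otimes V, & \iota f(g)  &  =f(g)\,g^{-1}v,\\
m  &  :\bar{I}(\chi)\otimes V\rightarrow\bar{I}(\chi\delta), & mF(g)  &  =v^{\ast}(gF(g)).
\end{align*}
On $K$ they do not depend on $s$. Since $v^{\ast}(\bar{n}v)=1$ for $\bar{n}\in\bar{N}$, we have
\begin{equation}
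A(\chi\delta)=m\,(A(\chi)\otimes1)\,\iota, \label{=shift}
\end{equation}
first in the range of convergence and then for all $s$.

The representation $I(\chi)\otimes V$ is induced from $(\chi\circ\varpi)\otimes V|_{P}$. It has a finite filtration whose bottom piece is $\iota I(\chi\delta)$. The other pieces have infinitesimal characters $s\varpi+\rho_{M}+\kappa$, where $\kappa\neq\varpi$ is an $M$-dominant weight of $V$. With $\gamma=\varpi-\kappa$, the eigenvalue of the Casimir operator on such a piece exceeds its eigenvalue on the bottom piece by
\begin{equation}
d(\kappa)=2(\rho_{M},\kappa)+(\gamma,\gamma)-2(s+1)(\varpi,\gamma). \label{=d}
\end{equation}

\begin{definition}
We say that $\chi$ is \emph{separated} if $d(\kappa)\neq0$ for all $M$-dominant weights $\kappa\neq\varpi$ of $V$.
\end{definition}

In that case $\iota I(\chi\delta)$ is a full generalized eigenspace of the Casimir operator. We have $(\rho_{M},\kappa)\geq0$, and $(\varpi,\gamma)>0$ because $|\kappa|\leq|\varpi|$. So $\chi$ is separated whenever $s\leq-1$ or $s\notin\R$.

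\begin{lemma}
\label{lem:order}We have $\ord A(\chi\delta)\leq\ord A(\chi)$, with equality if $\chi$ is separated.
\end{lemma}

\begin{proof}
The inequality follows from (\ref{=shift}). Let $S:I(\chi)\rightarrow\bar{I}(\chi)$ be the leading Laurent coefficient of $A$ at $\chi$. It is a non-zero intertwining operator. The map $m(S\otimes1)$ is non-zero, because the functions $g\mapsto v^{\ast}(gx)$, $x\in V$, have no common zero. It kills all generalized eigenspaces of the Casimir operator except the one containing $\iota I(\chi\delta)$. So if $\chi$ is separated then $m(S\otimes1)\iota\neq0$.
\end{proof}

\begin{lemma}
\label{lem:End}If $\chi$ is separated then $\End_{G}I(\chi)=\C$.
\end{lemma}

\begin{proof}
Let $S\in\End_{G}I(\chi)$. Then $S\otimes1$ commutes with the Casimir operator, so $(S\otimes1)\iota=\iota S'$ for some operator $S'$ on $I(\chi\delta)$. Regard $\xi\in V^{\ast}$ as the function $g\mapsto\xi(g^{-1}v)$. Then this identity says
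\[
S(\xi h)=\xi\,S'h\qquad\text{for all }h\in I(\chi\delta),\ \xi\in V^{\ast}.
\]
Let $\xi_{i}$ be a basis of the real form of $V^{\ast}$. The function $q=\sum\xi_{i}^{2}$ vanishes nowhere. For $f\in I(\chi)$ we have $\xi f/q\in I(\chi\delta)$, and
\[
\xi\,S'(\zeta f/q)=S(\xi\zeta f/q)=\zeta\,S'(\xi f/q)\qquad\text{for all }\xi,\zeta\in V^{\ast}.
\]
Using this symmetry for the pair $\xi_{i},\zeta$ we get
\[
q\,S(\xi\zeta f/q)=\sum_{i}\xi\xi_{i}^{2}\,S'(\zeta f/q)=\xi\zeta\sum_{i}\xi_{i}\,S'(\xi_{i}f/q)=\xi\zeta\,Sf.
\]
Thus $S$ commutes with multiplication by the functions $\xi\zeta/q$. These embed the compact manifold $P\backslash G$ in a Euclidean space. So the distribution $f\mapsto Sf(g)$ is supported at the point $Pg$ and has order zero. Hence $S$ is multiplication by a function, which is constant by equivariance.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:End}]
One of $\chi,\chi^{-1}$ is separated, and $I(\chi)$, $I(\chi^{-1})$ are contragredient. Now apply Lemma \ref{lem:End}.
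\end{proof}

\begin{corollary}
\label{cor:const}If $s\leq-1$ then $\ord A-\ord a$ takes the same value at $\chi$ and at $\chi\delta$.
\end{corollary}

\begin{proof}
For $\ord A$ use Lemma \ref{lem:order}. For $\ord a$ use (\ref{=ab}), noting that all strings have $k\leq0$ at both characters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poles}]
For $\re s\geq0$ this is Corollary \ref{cor:right}. Corollary \ref{cor:const} reduces negative integers to $s=0$.
\end{proof}

\section{Integral parameters}
\label{sec:int}

We call $\chi$ \emph{integral} if $js-r\in\Z$ for all strings. There is always a string with $j=1$, so this forces $s\in\frac12\Z$. To pass from $s=-\frac12$ to $s=\frac12$ we need one fact about root systems.

\begin{lemma}
\label{lem:half}Suppose that the characters with $s=\frac12$ are integral. Then one of the following holds.
\begin{enumerate}[(A)]
\item There is a string $(2,0)$, and every string with $j$ even has $j/2-r\leq1$.
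\item Every string has $j/2-r\leq0$, and the characters with $s=-\frac12$ are separated.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis implies that the strings $(1,r)$ have $r\in\frac12+\Z$. At $s=-\frac12$ formula (\ref{=d}) becomes
\[
d(\kappa)=2(\rho_{M},\kappa)+(\kappa,\kappa)-(\varpi,\kappa).
\]
In particular $d(\kappa)>0$ if $|\kappa|=|\varpi|$.

If $\fn_{2}^{\vee}=0$ then $\varpi$ is minuscule, and (B) holds. This covers type $A$. From now on assume $\fn_{2}^{\vee}\neq0$.

If $\fg^{\vee}$ is orthogonal or symplectic then $\fn^{\vee}=\fn_{1}^{\vee}\oplus\fn_{2}^{\vee}$ and $\fn_{1}^{\vee}=\C^{k}\otimes\C^{l}$, where $\mathfrak{m}^{\vee}=\mathfrak{gl}_{k}\times\mathfrak{so}_{l}$ or $\mathfrak{gl}_{k}\times\mathfrak{sp}_{l}$. In the orthogonal case the hypothesis says that $k$ is even, and $\fn_{2}^{\vee}=\Lambda^{2}\C^{k}$. In the symplectic case it says that $k$ is odd, and $\fn_{2}^{\vee}=S^{2}\C^{k}$. In both cases $\fn_{2}^{\vee}$ contains an $\mathfrak{sl}_{2}$-invariant, so (A) holds.

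Now let $\fg^{\vee}$ be exceptional, with its nodes numbered as in Bourbaki. The hypothesis excludes node $4$ of $F_4$, nodes $2,4,5$ of $E_7$, and node $6$ of $E_8$. Leaving aside nodes $3,5$ of $E_6$, the remaining cases are as follows. The modules are given up to duality, and a blank means zero.
\[
\begin{array}{l|l|l|l}
\text{type and node} & \fn_{2}^{\vee} & \fn_{4}^{\vee} & \fn_{6}^{\vee}\\\hline
G_{2}:1,2;\ F_{4}:1;\ E_{6}:2;\ E_{7}:1;\ E_{8}:8 & \C &  & \\
F_{4}:2 & S^{2}\C^{3} &  & \\
F_{4}:3 & \C^{3}\otimes S^{2}\C^{2} & \C^{3} & \\
E_{6}:4 & \C^{3}\otimes\C^{3} &  & \\
E_{7}:3;\ E_{8}:2 & \Lambda^{2}\C^{6};\ \Lambda^{2}\C^{8} &  & \\
E_{7}:6;\ E_{8}:1 & \C^{10}\text{ of }D_{5};\ \C^{14}\text{ of }D_{7} &  & \\
E_{8}:3 & \Lambda^{3}\C^{7} & \C^{7} & \\
E_{8}:4 & \C^{3}\otimes\Lambda^{2}\C^{5} & \C^{3}\otimes\C^{5} & \C^{5}\\
E_{8}:5 & \C^{5}\otimes\Lambda^{2}\C^{4} & \Lambda^{2}\C^{5} & \\
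E_{8}:7 & \C^{27}\text{ of }E_{6} &  &
\end{array}
\]
In each row $\fn_{2}^{\vee}$ contains an invariant of the principal $\mathfrak{sl}_{2}$. The strings in $\fn_{4}^{\vee}$ have $r\geq1$, and the one in $\fn_{6}^{\vee}$ has $r=2$. So (A) holds.

Finally consider node $3$ of $E_6$; node $5$ is symmetric to it. The only string with $j>1$ is $(2,2)$, so $j/2-r\leq0$ for all strings. A weight $\kappa$ of $V$ with $|\kappa|\neq|\varpi|$ is conjugate to the fundamental weight $\varpi_{6}$. Hence $(\varpi,\kappa)\leq(\varpi_{3},\varpi_{6})=\frac43=(\kappa,\kappa)$. If $\kappa$ is $M$-dominant then also $(\rho_{M},\kappa)>0$, since $\kappa$ is not an integer multiple of $\varpi$. Thus $d(\kappa)>0$, and (B) holds.
\end{proof}

\begin{proposition}
\label{prop:int}Let $\chi$ be integral with $s>0$. If $o(\chi)=0$ then $I(\chi)$ is irreducible. If $o(\chi)>0$ then $R(\chi)$ is non-zero and has a non-zero kernel.
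\end{proposition}

\begin{proof}
By Corollary \ref{cor:right}, $R(\chi)$ is holomorphic and non-zero. Put
\[
\ell=\ord R(\chi^{-1})=o(\chi)+\ord A(\chi^{-1})-\ord a(\chi^{-1}).
\]
By Lemma \ref{lem:R}(ii), $R(\chi)$ is an isomorphism if $\ell=0$, and has a non-zero kernel if $\ell>0$.

If $s\in\Z$ then $\ell=o(\chi)$ by Theorem \ref{thm:poles}, and $\End_{G}I(\chi)=\C$ by Proposition \ref{prop:End}. The result follows from Lemma \ref{lem:dual}.

Now let $s=n+\frac12$. Put $\chi_{-}=\chi^{-1}\delta^{n}$ and $\chi_{+}=\chi_{-}\delta$; these have parameters $-\frac12$ and $\frac12$. By Corollary \ref{cor:const}, Lemma \ref{lem:order} and Corollary \ref{cor:right},
\begin{equation}
\ell=o(\chi)+\ord A(\chi_{-})-\ord a(\chi_{-})\geq o(\chi)+\ord a(\chi_{+})-\ord a(\chi_{-})=o(\chi)-e. \label{=ell}
\end{equation}
Here, by (\ref{=ab}), $e$ is the number of strings that are even at $\chi_{+}$ and have $j/2-r\geq1$. Equality holds in (\ref{=ell}) if $\chi_{-}$ is separated.

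In case (B) of Lemma \ref{lem:half} we have $e=0$ and $\ell=o(\chi)$. Moreover $\chi^{-1}$ is separated, so $\End_{G}I(\chi)=\C$. We conclude as before.

In case (A), a string with $j$ even and $j/2-r\geq1$ has $j/2-r=1$, so it is odd at $\chi_{+}$. Thus the strings counted by $e$ have $j$ odd. They are therefore odd at $\chi_{-}^{-1}=\chi_{+}\sgn$, and so contribute to $o(\chi)$, since $\chi=\chi_{-}^{-1}\delta^{n}$. The string $(2,0)$ also contributes to $o(\chi)$. Hence $o(\chi)\geq e+1$, and both $o(\chi)$ and $\ell$ are positive.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:Pf}

We may assume $\re s\geq0$ and $s\neq0$. Let $\tilde{\mathbf{G}}$ be a split reductive group with connected center and derived group $\mathbf{G}$, and let $\tilde{G}=\tilde{\mathbf{G}}(\R)$. Denote the subgroups corresponding to $T,M$ by $\tilde{T},\tilde{M}$, and extend $\varpi$ to an algebraic character of $\tilde{M}$. Inducing $\chi\circ\varpi$ we get a representation $\tilde{I}$ of $\tilde{G}$ whose restriction to $G$ is $I(\chi)$. Its infinitesimal character is $\lambda=s\varpi+\rho_{M}$.

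Let $H$ be the split real group with maximal torus $\tilde{T}$ whose roots are the $\alpha$ with $\langle\lambda,\alpha^{\vee}\rangle\in\Z$. It contains $\tilde{M}$ as a Levi subgroup. Let $I_{H}$ be the representation of $H$ induced from $\chi\circ\varpi$, using those roots of $H$ that lie in $N$.

To compare $\tilde{I}$ with $I_{H}$ we recall two results. Let $G'$ be a split connected reductive real group, and $\lambda$ a semisimple element of its dual Lie algebra. Let $Z$ be the centralizer of $t=\exp(2\pi i\lambda)$ in the dual group. Let $Q\subset Z$ be the connected subgroup whose Lie algebra is the sum of the eigenspaces of $\operatorname{ad}\lambda$ with eigenvalues in $\Z_{\geq0}$. Put $X=\{y\in Z\mid y^{2}=t\}\times Z/Q$.

\begin{enumerate}
\item (\cite[Theorem 1.18, Corollary 1.25, Proposition 6.16]{ABV}) The Langlands parameters $\varphi$ with infinitesimal character $\lambda$ correspond to the $Z$-orbits $S_{\varphi}$ on $X$. The irreducible representations $\pi(\xi)$ with this infinitesimal character, of all pure inner forms of $G'$, correspond to the irreducible equivariant local systems $\xi$ on these orbits. The multiplicity $m(\xi,\xi')$ of $\pi(\xi)$ in the standard module attached to $\xi'$ is given by the stalks of intersection cohomology sheaves on $X$. In particular it depends only on the action of $Z$ on $X$.

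\item (\cite{Sh}, \cite[Ch.~18]{ABV}) Let $\Theta_{\varphi}$ be the sum of the characters of the standard modules of $G'$ in the packet of $\varphi$. The $\Theta_{\varphi}$ span the stable virtual characters of $G'$. If $\varphi$ is a parameter for a Levi subgroup, then parabolic induction takes its $\Theta_{\varphi}$ to the $\Theta_{\varphi}$ of $G'$.
\end{enumerate}

\begin{lemma}
\label{lem:ABV}The representations $\tilde{I}$ and $I_{H}$ have the same length.
\end{lemma}

\begin{proof}
The dual group of $\tilde{G}$ has simply connected derived group. So $Z$ is connected by Steinberg's theorem, and is the dual group of $H$. Thus $\tilde{G}$ and $H$ have the same $Z$ and $X$, and the same numbers $m(\xi,\xi')$. Let $m(\xi,\varphi)$ be the sum of $m(\xi,\xi')$ over all $\xi'$ on $S_{\varphi}$. For either group, if $\pi(\xi)$ belongs to the split form then $m(\xi,\varphi)$ is its multiplicity in $\Theta_{\varphi}$.

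Let $\varphi_{0}$ be the parameter of the character $\tilde{\mu}=(\chi\circ\varpi)\nu^{\rho_{M}}$ of $\tilde{T}$. For either group, $\Theta_{\varphi_{0}}$ is the character of the principal series induced from $\tilde{\mu}$. The packet of $\varphi_{0}$ lives on the split form only, since $H^{1}(\R,\tilde{T})=1$. So for both groups the constituents of this principal series are the $\pi(\xi)$ with $m(\xi,\varphi_{0})\neq0$. They include all constituents of $\tilde{I}$, respectively of $I_{H}$.

The character $\chi\circ\varpi$ of $\tilde{M}$ is stable, since $\varpi$ is algebraic. Write it as $\sum n_{\varphi}\Theta_{\varphi}$, with parameters $\varphi$ for $\tilde{M}$ of infinitesimal character $\lambda$. By (2), for each $\xi$ with $m(\xi,\varphi_{0})\neq0$, the multiplicity of $\pi(\xi)$ in both $\tilde{I}$ and $I_{H}$ is $\sum n_{\varphi}m(\xi,\varphi)$.
\end{proof}

\begin{lemma}
\label{lem:H}The representation $I_{H}$ is irreducible iff $o(\chi)=0$.
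\end{lemma}

\begin{proof}
If $H=\tilde{M}$ then $I_{H}$ is one-dimensional and $o(\chi)=0$. Otherwise $s>0$ is real, and $H$ has exactly one simple root $\beta$ outside $M$. Let $H_{1}$ be the simply connected cover of the simple factor of $H$ that contains $\beta$, and let $j_{0}=\langle\varpi,\beta^{\vee}\rangle$. The restriction of $I_{H}$ to $H_{1}$ is the representation $I(\chi^{j_{0}})$ of $H_{1}$, for the maximal parabolic defined by $\beta$.

The strings of this parabolic are the pairs $(j/j_{0},r)$, where $(j,r)$ runs over the strings of $P$ with $js-r\in\Z$. So $\chi^{j_{0}}$ is integral for $H_{1}$, and its number $o$ equals $o(\chi)$. We apply Proposition \ref{prop:int} to $H_{1}$. If $o(\chi)=0$ then $I_{H}$ is irreducible already under $H_{1}$. If $o(\chi)>0$ then the normalized Knapp-Stein operator, which is $H$-equivariant, has a proper non-zero kernel.
\end{proof}

It remains to descend from $\tilde{G}$ to $G$. Let $\mu^{+}$ be the restriction of $\tilde{\mu}$ to $T$.

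\begin{lemma}
\label{lem:stab}If $o(\chi)=0$ then the stabilizer of $\mu^{+}$ in $W$ is generated by the reflections in the roots $\alpha$ with $\mu^{+}\circ\alpha^{\vee}=1$.
\end{lemma}

\begin{proof}
The character $\mu^{+}$ corresponds to the homomorphism
\[
\hat{\mu}:\R^{\times}\rightarrow T^{\vee},\qquad\hat{\mu}(t)=\varpi(\chi(t))\exp(\rho_{M}\log|t|).
\]
It suffices to show that the centralizer $C$ of $\hat{\mu}$ in $G^{\vee}$ is connected. Let $(e,h,f)$ be a principal $\mathfrak{sl}_{2}$-triple of $\mathfrak{m}^{\vee}$ with $h=2\rho_{M}$. Let $U\subset\fg^{\vee}$ be the subspace on which $\hat{\mu}$ acts by $\nu$. It is $C$-stable and contains $e$.

A complement of $[e,\operatorname{Lie}C]$ in $U$ is spanned by the lowest weight vectors of the triple that lie in $U$. On lowest weight vectors in $\mathfrak{m}^{\vee}$ and $\bar{\fn}^{\vee}$, $\hat{\mu}$ acts by characters with real exponent $\leq0$. On the lowest weight vector of a string $(j,r)$ it acts by $\chi^{j}\nu^{-r}$. This equals $\nu$ only if the string is odd with $k=1$, which is excluded. So the orbit of $e$ under the identity component $C^{0}$ is open in $U$. It is the only open orbit, so every component of $C$ contains an element $c$ that fixes $e$.

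By Kostant's theorem \cite{Ko} there is a unique $u\in\exp(\ker\operatorname{ad}e\cap\operatorname{im}\operatorname{ad}e)$ with $uch=h$. The image of $\hat{\mu}$ normalizes this unipotent group and fixes $h$ and $ch$. By uniqueness $u\in C$, and $u\in C^{0}$ because $u$ is unipotent. Now $uc$ centralizes $\rho_{M}$ and $\hat{\mu}$, and hence $\varpi(\chi(\R^{\times}))$. As $s\neq0$, this group is Zariski dense in $\varpi(\C^{\times})$, so $uc\in M^{\vee}$. Since $\rho_{M}$ is regular in $\mathfrak{m}^{\vee}$, we get $uc\in T^{\vee}\subset C^{0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:ABV} and \ref{lem:H}, $\tilde{I}$ is irreducible iff $o(\chi)=0$. So $I(\chi)$ is reducible if $o(\chi)>0$.

Suppose that $o(\chi)=0$ and $I(\chi)$ is reducible. The group $G$ and the center of $\tilde{G}$ generate a subgroup of $\tilde{G}$ with finite abelian quotient. By Clifford theory, $\tilde{I}\approx\tilde{I}\otimes\zeta$ for a non-trivial character $\zeta$ of this quotient. By the proof of Lemma \ref{lem:R}(iv), $\tilde{I}$ contains a fine $K$-type, which is a lowest $K$-type of the principal series induced from $\tilde{\mu}$. Likewise $\tilde{I}\otimes\zeta$ contains a lowest $K$-type of the principal series induced from $\tilde{\mu}\zeta$. By the uniqueness in the classification by lowest $K$-types \cite[Ch.~4]{V81}, we have $\tilde{\mu}\zeta=w\tilde{\mu}$ for some $w\in W$.

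This $w$ fixes $\mu^{+}$. By Lemma \ref{lem:stab} it is a product of reflections in roots $\alpha$ with $\tilde{\mu}\circ\alpha^{\vee}=1$, so it fixes $\tilde{\mu}$. Hence $\zeta$ is trivial on $\tilde{T}$. Since $\tilde{G}=G\tilde{T}$, this contradicts $\zeta\neq1$.
\end{proof}

\end{document}
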